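\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sCo}{\mathcal{C}_0}
\newcommand{\sKo}{\mathcal{K}_0}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cvx}{Cvx}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The Seidel--Stern theorem for convex sets and convex functions
  of arbitrary shape}
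\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A continued fraction with positive terms converges exactly when the
  sum of its terms is infinite. This is known to fail for continued
  fractions of convex sets, formed with the Minkowski addition and
  polarity. We show that, for arbitrary compact convex terms containing
  the origin, the sum of their norms is infinite if and only if the
  limits of the odd and the even approximants touch. If the terms are
  uniformly bounded and independently rotated at random, the same
  condition is necessary and sufficient for almost sure convergence. The
  first result is also proved for convex functions with the
  Legendre--Fenchel transform.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Polarity of convex sets and the Legendre--Fenchel transform of convex
functions reverse the order and are their own inverses. These two
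properties nearly determine them, see \cite{AM09,BS08}, and suggest using
them in place of the map $x\mapsto1/x$. Molchanov \cite{Mol} followed
this analogy to define continued fractions whose terms are convex sets or
convex functions. Their limits belong to the ``irrational'' constructions
of convex geometry discussed by Milman and Rotem \cite{MiR}.

For positive numbers, the Seidel--Stern theorem settles the question of
convergence: $[b_1,b_2,\dots]$ converges if and only if
$\sum b_n=\infty$, see \cite[Th.~4.28]{JT}. Several sufficient conditions
for sets and functions were found in \cite{Mol}, together with an example
showing that a continued fraction may diverge although the sum of its
terms is the whole plane. The strongest results known so far are due to
Molchanov and Reitzner \cite{MR}, who consider convex bodies with the
origin in the interior. They settle the case of constant terms,
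characterise divergence by the existence of a certain sequence of
vectors, and obtain sharp rates. They also prove the Seidel--Stern
theorem for terms with a bounded ratio of the circumradius to the
inradius, and show that without this bound even an infinite sum of
inradii does not ensure convergence. It remains to ask what the sizes of
the terms say about the continued fraction if their shapes are arbitrary.

This paper gives two answers. Let $K_1,K_2,\dots$ be compact convex sets
in $\R^d$ that contain the origin, and let $\|K_n\|$ be the radius of the
smallest centred ball containing $K_n$. The even approximants of the
continued fraction increase to a set $L$, and the odd ones decrease to a
set $U\supset L$. Theorem~\ref{thr:contact} states that
\begin{displaymath}
  \sum_n\|K_n\|=\infty \quad\text{if and only if}\quad
  L \text{ and } U \text{ touch},
\end{displaymath}
meaning that their support functions agree in some direction. No
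assumption is made on the shape, symmetry or dimension of the terms. For
centred balls this is the classical theorem. In general, the contact may
be confined to two opposite directions even if the terms sum to $\R^d$.

The second answer is that, for bounded terms, divergence with
$\sum\|K_n\|=\infty$ requires exceptional orientations. If
$\sup\|K_n\|<\infty$, $d\geq2$, and the terms are rotated independently
and uniformly at random, then the continued fraction converges almost
surely if and only if $\sum\|K_n\|=\infty$, see
Theorem~\ref{thr:random}. Thus the Seidel--Stern theorem holds in its
original form for almost all orientations of any bounded sequence of
terms. The boundedness assumption cannot be omitted.

The closest predecessor of the first result is Dyukarev's criterion
\cite{Dyu} for complete indeterminacy of the matrix Stieltjes moment
problem, which corresponds to terms that are quadratic forms. The linear
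structure of that setting is not available here. We replace fundamental
matrices of solutions by polytopes, and show that, in the absence of
contact, consecutive polytopes are polar to each other up to a constant
factor. The underlying variational description is the duality for convex
problems of Bolza in discrete time, see \cite{RW}. Random continued
fractions have been studied in symmetric cones by Bernadac \cite{Ber}.
Our second result relies on the kinematic formula for convex cones, read
as in \cite{ALMT} as a rule for adding random dimensions.

Section~\ref{sec:semigroups} introduces the odd and even limits, and
Section~\ref{sec:summability} contains the summability theorem common to
sets and functions. Convex sets are the subject of
Sections~\ref{sec:sets} and~\ref{sec:random}. In
Section~\ref{sec:functions} the contact theorem is proved for finite
superlinear convex functions with the Legendre--Fenchel transform. The
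A-transform, which also appears in \cite{Mol}, is not treated here.

\section{Continued fractions on semigroups}
\label{sec:semigroups}

We use the notation of \cite{Mol} and refer to \cite{Roc,Sch} for
standard facts from convexity. Let $\KK$ be one of the following two
ordered semigroups.

The first is the family $\sCo$ of closed convex sets in $\R^d$ containing
the origin, with inclusion, the closed Minkowski addition and the polarity
$K^*=\{u:\;s_K(u)\leq1\}$. Here $s_K(u)=\sup_{x\in K}\ip{x}{u}$ is the
support function. The compact members of $\sCo$ form the family $\sKo$,
the unit ball is denoted by $B$, and $\|K\|=\sup_{x\in K}\|x\|$.

The second is the family $\Cvx_0(\R^d)$ of lower semicontinuous convex
functions $f:\R^d\to[0,\infty]$ with $f(0)=0$. It carries the pointwise
order and addition, and the Legendre--Fenchel transform
$f^*(x)=\sup_y(\ip{x}{y}-f(y))$.

Both families are complete lattices, and the involution interchanges
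suprema and infima. For a monotone sequence of sets, these are the closure
of the union and the intersection. For a monotone sequence of functions,
they are the pointwise supremum and the lower semicontinuous hull of the
pointwise infimum. Call $x\in\KK$ \emph{regular} if it is a compact set,
respectively a finite (and so continuous) function. The addition of a
regular element is injective, and it commutes with suprema and infima of
monotone sequences.

Given regular terms $x_n$, $n\geq1$, put $[x_n]=x_n^*$ and
$[x_n,\dots,x_m]=(x_n+[x_{n+1},\dots,x_m])^*$. The approximants of even
length increase, those of odd length decrease, and the former lie below
the latter, see \cite[Lemma~2.4]{Mol}. Define
\begin{displaymath}
  z_n^-=\sup_{k\geq0}\,[x_n,\dots,x_{n+2k+1}]\,,\qquad
  z_n^+=\inf_{k\geq0}\,[x_n,\dots,x_{n+2k}]\,,
\end{displaymath}
so that $z_n^-\leq z_n^+$.

\begin{definition}
  The continued fraction $[x_1,x_2,\dots]$ \emph{converges} if
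  $z_1^-=z_1^+$.
\end{definition}

For sets, this is the Painlev\'e--Kuratowski convergence of the
approximants. If the first term is a neighbourhood of the origin, then all
approximants lie in its compact polar, and we recover the convergence in
the Hausdorff metric used in \cite{Mol,MR}.

\begin{lemma}
  \label{lem:tails}
  For all $n\geq1$,
  \begin{equation}
    \label{eq:tails}
    (z_n^+)^*=x_n+z_{n+1}^-\,,\qquad (z_n^-)^*=x_n+z_{n+1}^+\,.
  \end{equation}
  The equality $z_n^-=z_n^+$ holds either for all $n$ or for none.
\end{lemma}
\begin{proof}
  We have $(z_n^+)^*=\sup_{k\geq1}(x_n+[x_{n+1},\dots,x_{n+2k}])
  =x_n+z_{n+1}^-$. The second identity is obtained in the same way, and
  the last statement follows by cancelling $x_n$.
\end{proof}

\section{Summability of the terms}
\label{sec:summability}

Fix finite functions $f_n\in\Cvx_0(\R^d)$, $n\geq1$. A \emph{chain}
starting at $p\geq1$ is a finite or infinite sequence
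$u=(u_p,u_{p+2},u_{p+4},\dots)$ of points in $\R^d$. Its \emph{energy} is
\begin{displaymath}
  E(u)=\sum_j f_j(u_j)+\sum_j f_{j+1}^*(u_j-u_{j+2})\,,
\end{displaymath}
where each sum extends over all $j$ for which the summand is defined.
Two chains starting at $p$ and $p+1$ can be interlaced to form one
sequence $u_p,u_{p+1},u_{p+2},\dots$. Summing the Fenchel--Young
inequalities for $\ip{u_{j-1}-u_{j+1}}{u_j}$ yields
\begin{equation}
  \label{eq:green}
  \ip{u_n}{u_{n+1}}\geq \ip{u_p}{u_{p+1}}
  -\sum_{j=p+1}^n\big(f_j(u_j)+f_j^*(u_{j-1}-u_{j+1})\big)\,.
\end{equation}
Every summand on the right is a part of the energy of one of the two
chains.

\begin{theorem}
  \label{thr:key}
  Assume that there exist $A,\delta>0$ and a finite family $\sV$ of
  infinite chains of finite energy, each starting at $2$ or $3$, with the
  following property. For every $n\geq1$ and every unit vector $\theta$,
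  there are a chain $u=(u_p,\dots,u_n)$ with $p\in\{1,2\}$ and a chain
  $v\in\sV$ starting at $p+1$ such that
  \begin{displaymath}
    \|u_p\|\leq A,\qquad E(u)\leq A,\qquad u_n\in\{r\theta:\;r\geq0\},
    \qquad \ip{u_n}{v_{n+1}}\geq\delta\,.
  \end{displaymath}
  Then $\sum_n\sup_{x\in\eps B}f_n(x)<\infty$ for some $\eps>0$.
\end{theorem}
\begin{proof}
  Extend each $v\in\sV$ that starts at $3$ by letting $v_1=v_3$. Its
  energy remains finite. Increase $A$ so that it also bounds the energies
  and the norms of the first points of all chains from $\sV$.

  Let $X_n$ be the set of last points $u_n$ of all chains
  $(u_p,\dots,u_n)$ with $p\in\{1,2\}$, $\|u_p\|\leq A$ and $E(u)\leq A$.
  This set is convex and contains the origin. Let $P_n$ be the convex
  hull of the origin and the points $v_n$, where $v$ runs over the chains
  from $\sV$ of the same parity as $n$. Then $P_n$ is a polytope and
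  $P_n\subset X_n$. We claim that
  \begin{equation}
    \label{eq:inner}
    \delta P_{n+1}^*\subset X_n\,,\qquad n\geq1\,.
  \end{equation}
  Indeed, let $x\neq0$ satisfy $s_{P_{n+1}}(x)\leq\delta$. By the
  assumption, there is $r\geq0$ with $rx\in X_n$ and
  $rs_{P_{n+1}}(x)\geq\delta$. Hence $r\geq1$, and so $x\in X_n$.

  Let $n\geq2$. By \eqref{eq:green}, $\ip{x}{y}\geq-(A^2+2A)$ for all
  $x\in X_{n-1}$ and $y\in X_n$. Since $X_{n-1}\supset\delta P_n^*$, the
  bipolar theorem yields $X_n\subset-cP_n$ with $c=(A^2+2A)/\delta$. In
  particular, $P_n\subset-cP_n$, so that $X_n\subset c^2P_n$. Together
  with \eqref{eq:inner}, this gives $P_{n+1}^*\subset c'P_n$ with
  $c'=c^2/\delta$. Passing to the polars,
  \begin{equation}
    \label{eq:polar}
    P_n^*\subset c'P_{n+1}\,,\qquad n\geq2\,.
  \end{equation}
  In particular, $P_n^*$ is bounded, so $P_n$ is a neighbourhood of the
  origin.

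  For $n\geq2$, put
  \begin{displaymath}
    a_n=\max_v f_n(v_n)+\max_w f_n^*(w_{n-1}-w_{n+1})\,,
  \end{displaymath}
  where $v$ and $w$ run over the chains from $\sV$ of the respective
  parities. Since $\sV$ is finite, $\sum a_n<\infty$. By convexity and the
  Fenchel--Young inequality, $f_n(y)\leq a_n$ and
  $\ip{w_{n-1}-w_{n+1}}{y}\leq a_n$ for all $y\in P_n$ and all such $w$.
  Thus $w_{n-1}-w_{n+1}\in a_nP_n^*\subset c'a_nP_{n+1}$ by
  \eqref{eq:polar}, whence
  \begin{displaymath}
    P_{n-1}\subset(1+c'a_n)P_{n+1}\,.
  \end{displaymath}
  The product $\Pi=\prod(1+c'a_n)$ is finite, and all $P_n$ with $n\geq2$
  contain $\Pi^{-1}(P_2\cap P_3)$. Therefore, they contain a common ball
  $\eps B$, and $f_n\leq a_n$ on this ball.
\end{proof}

\section{Continued fractions of convex sets}
\label{sec:sets}

Consider the continued fraction with terms $K_n\in\sKo$, and write
$L_n=z_n^-$ and $U_n=z_n^+$. The \emph{gauge} of $C\in\sCo$ is
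$g_C(x)=\inf\{t>0:\;x\in tC\}=s_{C^*}(x)$. By \eqref{eq:tails},
\begin{equation}
  \label{eq:gauge}
  g_{U_j}=s_{K_j}+s_{L_{j+1}}=s_{K_j}+g_{K_{j+1}+U_{j+2}}\,.
\end{equation}

We apply Section~\ref{sec:summability} with $f_n=s_{K_n}$, so that $f_n^*$
vanishes on $K_n$ and is infinite elsewhere. Non-negative numbers
$t_p,t_{p+2},\dots$ are said to be \emph{budgets} for a chain starting at
$p$ if
\begin{equation}
  \label{eq:budget}
  t_{j+2}=t_j-s_{K_j}(u_j)\,,\qquad u_j-u_{j+2}\in t_{j+2}K_{j+1}
\end{equation}
whenever the points involved are defined. Thus, a chain ending with $u_n$
has budgets up to $t_{n+2}$. If $t_p\leq1$, then $E(u)\leq1$. A chain and
its budgets may be multiplied by the same positive number.

\begin{lemma}
  \label{lem:chains}
  \begin{itemize}
  \item[(i)] Each $x\in U_p$ is the first point of an infinite chain that
    starts at $p$ and has budgets with $t_p=1$.
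  \item[(ii)] Assume that all $U_j$ are neighbourhoods of the origin. If
    $n-p\geq0$ is even and $\theta\neq0$, then there is a chain
    $(u_p,\dots,u_n)$ with budgets such that $u_n=\theta$, $u_p\neq0$
    and $t_p=g_{U_p}(u_p)$.
  \item[(iii)] If two chains with budgets, starting at $p$ and $p+1$, are
    interlaced, then
    \begin{displaymath}
      \ip{u_n}{u_{n+1}}\geq\ip{u_p}{u_{p+1}}-t_{p+1}t_{p+2}
    \end{displaymath}
    for all $n\geq p$ such that $u_p,\dots,u_{n+1}$ are defined.
  \item[(iv)] If an infinite chain starting at $p$ has zero energy, then
    $u_p\in U_p$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) Let $K\in\sKo$, $C\in\sCo$ and $g_{K+C}(x)\leq t$. Then
  $g_C(x-a)\leq t$ for some $a\in tK$. This is evident for $t>0$, and
  follows for $t=0$ from the lower semicontinuity of $g_C$. Now assume
  that $g_{U_j}(u_j)\leq t_j$. By \eqref{eq:gauge}, the number
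  $t_{j+2}=t_j-s_{K_j}(u_j)$ is at least $g_{K_{j+1}+U_{j+2}}(u_j)$.
  Hence there is $u_{j+2}$ that satisfies \eqref{eq:budget} and
  $g_{U_{j+2}}(u_{j+2})\leq t_{j+2}$, and we proceed by induction.

  (ii) Put $u_n=\theta$, $t_n=g_{U_n}(\theta)$ and
  $t_{n+2}=s_{L_{n+1}}(\theta)$, and argue backwards. Suppose that
  $u_{j+2}\neq0$ and $t_{j+2}=g_{U_{j+2}}(u_{j+2})$. If $t_{j+2}=0$, let
  $u_j=u_{j+2}$. Otherwise, take an outer normal to $U_{j+2}$ at its
  boundary point $u_{j+2}/t_{j+2}$, take a support point $a$ of $K_{j+1}$
  in this direction, and let $u_j=u_{j+2}+t_{j+2}a$. Then $u_j/t_{j+2}$
  lies on the boundary of $K_{j+1}+U_{j+2}$, which is a neighbourhood of
  the origin. In both cases $u_j\neq0$ and
  $g_{K_{j+1}+U_{j+2}}(u_j)=t_{j+2}$. By \eqref{eq:gauge},
  $t_j=t_{j+2}+s_{K_j}(u_j)$ equals $g_{U_j}(u_j)$.

  (iii) The numbers $\ip{u_j}{u_{j+1}}-t_{j+1}t_{j+2}$ do not decrease
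  with $j$, since
  \begin{displaymath}
    \ip{u_j-u_{j+2}}{u_{j+1}}\leq t_{j+2}s_{K_{j+1}}(u_{j+1})
    =t_{j+2}(t_{j+1}-t_{j+3})\,.
  \end{displaymath}

  (iv) We have $s_{K_j}(u_j)=0$ and $u_j-u_{j+2}\in K_{j+1}$. Therefore,
  $u_j\in K_j^*$, and $u_{j+2}\in F$ implies
  $u_j\in(K_j+(K_{j+1}+F)^*)^*$ for any $F\in\sCo$. By induction,
  $u_p\in[K_p,\dots,K_{p+2k}]$ for all $k$.
\end{proof}

In the following theorem, the support functions may take infinite values.

\begin{theorem}
  \label{thr:contact}
  Let $K_n\in\sKo$, $n\geq1$, and let $L=L_1$ and $U=U_1$ be the limits
  of the even and the odd approximants of $[K_1,K_2,\dots]$. Then
  \begin{displaymath}
    \sum_{n=1}^\infty\|K_n\|=\infty
  \end{displaymath}
  if and only if $s_L(u)=s_U(u)$ for some $u\neq0$. Equivalently, the
  series converges if and only if $L$ is a compact subset of the interior
  of $U$.
\end{theorem}
\begin{proof}
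  For $F\subset C$ from $\sCo$, write $F\Subset C$ if $F$ is compact and
  lies in the interior of $C$. This holds if and only if $s_F(u)<s_C(u)$
  for all $u\neq0$. Indeed, the strict inequality implies that $F$ is
  bounded and meets no supporting hyperplane of $C$, and the converse is
  clear. Hence $F\Subset C$ is equivalent to $K+F\Subset K+C$ for
  $K\in\sKo$. It is also equivalent to $C^*\Subset F^*$. To see this, note
  that if $F\Subset C$, then $C^*$ is compact and the continuous function
  $s_F$ is less than one on $C^*$; the converse follows by bipolarity. In
  view of \eqref{eq:tails}, the relation $L_n\Subset U_n$ holds either for
  all $n$ or for none.

  Assume that the series converges, and choose $n$ with
  $\sum_{j\geq n}\|K_j\|\leq\frac12$. Since $(K+F^*)^*\subset F$,
  \begin{displaymath}
    [K_m,\dots,K_{m+2k+1}]\subset K_{m+1}+K_{m+3}+\dots+K_{m+2k+1}
  \end{displaymath}
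  for all $m$ and $k$. Thus $L_n\subset\frac12B$ and
  $U_n^*=K_n+L_{n+1}\subset\frac12B$, so that $L_n\Subset U_n$.

  Conversely, assume that $L_n\Subset U_n$ for all $n$. Choose $\rho>0$
  with $\rho B\subset U_1\cap U_2$. Choose $\eta>0$ and finite sets $Y_1$
  and $Y_2$ such that
  \begin{displaymath}
    L_{p+1}+\eta B\subset\conv Y_p\subset U_{p+1}\,,\qquad p=1,2\,.
  \end{displaymath}
  By Lemma~\ref{lem:chains}(i), each point of $Y_p$ is the first point of
  an infinite chain that starts at $p+1$ with the budget $t_{p+1}=1$.
  Choose one such chain for each point, and let $\sV$ be the resulting
  finite family.

  Fix $n$ and a unit vector $\theta$, and let $p\in\{1,2\}$ have the
  parity of $n$. Take the chain $u$ from Lemma~\ref{lem:chains}(ii) and
  scale it so that $\|u_p\|=\rho$. Then $u_n$ is a positive multiple of
  $\theta$ and $t_p=g_{U_p}(u_p)\leq1$, whence $E(u)\leq1$. Furthermore,
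  $t_{p+2}=s_{L_{p+1}}(u_p)$ by \eqref{eq:gauge}. By the choice of $Y_p$,
  there is $v\in\sV$ starting at $p+1$ with
  $\ip{u_p}{v_{p+1}}\geq t_{p+2}+\eta\rho$. Lemma~\ref{lem:chains}(iii)
  yields $\ip{u_n}{v_{n+1}}\geq\eta\rho$. Thus Theorem~\ref{thr:key}
  applies, and it remains to note that the maximum of $s_{K_n}$ on
  $\eps B$ is $\eps\|K_n\|$.
\end{proof}

\begin{remark}
  If $K_1$ and $K_2$ are neighbourhoods of the origin, then
  $(K_1+K_2^*)^*\subset L\subset U\subset K_1^*$, so both limits are
  convex bodies with the origin in the interior. In this case
  $\sum\|K_n\|=\infty$ if and only if $L$ and $U$ have a common boundary
  point. In other words, the radial functions of the approximants converge
  in at least one direction.
\end{remark}

The next example, which develops \cite[Example~4.6]{Mol}, shows that a
larger contact set cannot be expected even if the terms sum to $\R^d$.

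\begin{example}
  Let $d\geq2$ and let $e$ be a unit vector. Let $w_j$, $j\geq1$, run
  periodically through a basis of $\R^d$ chosen so that $\ip{w_j}{e}=1$.
  Consider the segments $K_{2j-1}=[-e,e]$ and $K_{2j}=[-w_j,w_j]$.
  Lemma~\ref{lem:chains}(iv), applied to constant chains, shows that
  $U\supset e^\perp$. For all sufficiently short $\xi\in e^\perp$, the
  chain $u_{2j}=\xi-\ip{\xi}{w_j}e$ has zero energy, so that $u_2\in U_2$.
  Hence $L^*=K_1+U_2$ is a neighbourhood of the origin, and $L$ is
  bounded. Consequently, $s_L(u)<\infty=s_U(u)$ unless $u$ is parallel to
  $e$.
\end{example}

For terms with the origin in the interior, the following statement is
contained in the criterion of Molchanov and Reitzner \cite[Th.~5.3]{MR}.
We need it for general terms.

\begin{corollary}
  \label{cor:witness}
  If $[K_1,K_2,\dots]$ diverges, then there exist $\delta>0$ and points
  $u_n$, $n\geq1$, such that $\sum s_{K_n}(u_n)<\infty$, and
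  $u_{n-1}-u_{n+1}\in K_n$ and $\ip{u_{n-1}}{u_n}\geq\delta$ for all
  $n\geq2$.
\end{corollary}
\begin{proof}
  Take $u_1\in U_1\setminus L_1$. Since $L_1=(K_1+U_2)^*$, there is
  $u_2\in U_2$ such that $\delta=s_{K_1}(u_1)+\ip{u_1}{u_2}-1$ is
  positive. Apply Lemma~\ref{lem:chains}(i) to both points, and then
  Lemma~\ref{lem:chains}(iii) with $t_2=1$ and $t_3=1-s_{K_1}(u_1)$.
\end{proof}

\section{Randomly rotated terms}
\label{sec:random}

In this section $d\geq2$, and random rotations are distributed according
to the Haar probability measure on $SO(d)$. We show that the sequence from
Corollary~\ref{cor:witness} almost surely does not exist if the terms are
bounded, have an infinite sum of norms and are rotated independently. The
first step concerns terms that are cones.

The \emph{conic intrinsic volumes} $v_0(C),\dots,v_d(C)$ of a closed
convex cone $C$ are non-negative and sum to one. They have the following
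properties, see \cite[Sec.~6.5]{SW} and \cite[Sec.~5]{ALMT}.
\begin{itemize}
\item[(a)] $v_k(C^*)=v_{d-k}(C)$, and $v_k(C)=1$ if $C$ is a linear
  subspace of dimension $k$.
\item[(b)] If $C$ is not a linear subspace, then $\sum(-1)^kv_k(C)=0$, so
  that $v_k(C)\leq\frac12$ for all $k$.
\item[(c)] The number $\Delta(C)=\sum kv_k(C)$ equals
  $\E\|\Pi_C\zeta\|^2$, where $\Pi_C$ is the metric projection on $C$ and
  $\zeta$ is a standard Gaussian vector.
\item[(d)] For closed convex cones $C,C'$ and a random rotation
  $\vartheta$,
  \begin{displaymath}
    \E v_k(\vartheta C\cap C')=\sum_{i+j=d+k}v_i(C)v_j(C')\,,
    \qquad k=1,\dots,d\,.
  \end{displaymath}
\end{itemize}

\begin{lemma}
  \label{lem:cones}
  For each $\alpha>0$ there is an integer $k_0=k_0(d,\alpha)$ with the
  following property. If at least $k_0$ of the closed convex cones
  $C_1,\dots,C_N$ differ from $\{0\}$, then there exist rotations
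  $\sigma_1,\dots,\sigma_N$ such that every sequence $u_0,\dots,u_{N+1}$
  with
  \begin{equation}
    \label{eq:conepath}
    u_j\in(\sigma_jC_j)^*\,,\qquad u_{j-1}-u_{j+1}\in\sigma_jC_j\,,
    \qquad j=1,\dots,N\,,
  \end{equation}
  satisfies $\ip{u_0}{u_1}\leq\alpha\|u_0\|\|u_1\|$.
\end{lemma}
\begin{proof}
  Note that \eqref{eq:conepath} implies
  $\ip{u_{j-1}}{u_j}\leq\ip{u_j}{u_{j+1}}$.

  Suppose first that, on some interval $J$ of indices, all cones are
  subspaces and at least $d$ of them are non-zero. Rotate these cones to
  coordinate subspaces so that each basis vector $e_i$ belongs to one of
  them. Let $j\in J$. If $e_i\in\sigma_jC_j$, then the $i$th coordinate
  $u_j^i$ vanishes, and otherwise $u_{j-1}^i=u_{j+1}^i$. In both cases
  $u_{j-1}^iu_j^i=u_j^iu_{j+1}^i$. So this product is constant on $J$,
  and it is zero since the first case occurs for some $j$. Summing over
  $i$ gives $\ip{u_j}{u_{j+1}}=0$ on $J$, whence $\ip{u_0}{u_1}\leq0$.

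  If there is no such interval, then more than $k_0/d-1$ of the cones are
  not subspaces. Let $\sigma_j$ be independent random rotations. Define
  cones $W_j^-\subset W_j^+$ by $W_{N+1}^-=\{0\}$, $W_{N+1}^+=\R^d$ and
  \begin{displaymath}
    W_j^\pm=(\sigma_jC_j+W_{j+1}^\mp)^*
    =(\sigma_jC_j)^*\cap(W_{j+1}^\mp)^*\,.
  \end{displaymath}
  Backward induction shows that \eqref{eq:conepath} implies
  $u_j\in W_j^+$ and $u_{j-1}\in(W_j^-)^*$ for $j=N+1,\dots,1$.

  Let $\xi_j$ be independent random integers with
  $\Prob\{\xi_j=k\}=v_k(C_j)$. Put $m_{N+1}^-=0$, $m_{N+1}^+=d$ and
  \begin{displaymath}
    m_j^\pm=\max(d-\xi_j-m_{j+1}^\mp,0)\,.
  \end{displaymath}
  By (a), (d) and induction, $\E v_k(W_j^\pm)=\Prob\{m_j^\pm=k\}$ for all
  $k$. Hence
  \begin{equation}
    \label{eq:couple}
    \E\big(\Delta(W_1^+)-\Delta(W_1^-)\big)\leq d\,\Prob\{m_1^+\neq m_1^-\}\,.
  \end{equation}
  The difference $m_j^+-m_j^-$ does not grow as $j$ decreases. If it stays
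  positive and unchanged at step $j$, then
  $\xi_j=d-m_j^\pm-m_{j+1}^\mp$ for both choices of the sign. Split
  $\{1,\dots,N\}$ into $d$ intervals, each containing at least
  $k_1=\lfloor(k_0/d-1)/d\rfloor$ cones that are not subspaces. If
  $m_1^+\neq m_1^-$, then the difference drops at most $d-1$ times, so it
  is unchanged at all steps from one of these intervals. The sum of
  $(-1)^j\xi_j$ over this interval telescopes, and is at most $3d$ in
  absolute value.

  The Kolmogorov--Rogozin inequality \cite[Ch.~III]{Pet} implies that a
  sum of independent random integers, $k_1$ of which have no atom larger
  than $\frac12$, has no atom larger than $ck_1^{-1/2}$, where $c$ is an
  absolute constant. By (b), the right-hand side of \eqref{eq:couple} is
  at most $cd^2(6d+1)k_1^{-1/2}$. For large $k_0$, there are therefore
  rotations such that
  \begin{equation}
    \label{eq:smallgap}
    \Delta(W_1^+)-\Delta(W_1^-)
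    <\frac{\alpha^2}{3}\Prob\{\|\zeta-e_1\|\leq\alpha/3\}\,.
  \end{equation}

  Suppose that unit vectors $x\in W_1^+$ and $y\in(W_1^-)^*$ satisfy
  $\ip{x}{y}>\alpha$. Recall that $\|\Pi_C\zeta\|=s_{C\cap B}(\zeta)$,
  which is monotone in $C$. If $\|\zeta-y\|\leq\alpha/3$, then this norm
  is at least $2\alpha/3$ for $C=W_1^+$, and at most $\alpha/3$ for
  $C=W_1^-$. By (c), this contradicts \eqref{eq:smallgap}. Since
  $u_1\in W_1^+$ and $u_0\in(W_1^-)^*$, the statement follows.
\end{proof}

Now let $K_n\in\sKo$ satisfy $\|K_n\|\leq M$, and let $\vartheta_n$ be
independent random rotations. The \emph{mass} of a finite set $J$ of
indices is $\mu(J)=\sum_{n\in J}\|K_n\|$. A \emph{path} over the interval
$I=\{i,\dots,j\}$ is a sequence $u_{i-1},\dots,u_{j+1}$ such that
\begin{displaymath}
  u_{n-1}-u_{n+1}\in\vartheta_nK_n\quad(i\leq n\leq j)\,,\qquad
  \ip{u_n}{u_{n+1}}\geq1\quad(i-1\leq n\leq j)\,.
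\end{displaymath}
Its \emph{cost} is $\sum_{n\in I}s_{\vartheta_nK_n}(u_n)$, and its
\emph{size} is the largest norm of its points. All points of a path of
size $a$ have norms in $[1/a,a]$. The distance between two points of the
same parity is at most the mass of the indices of the other parity that
lie between them.

Fix spherical caps $\Theta_1,\dots,\Theta_\ell$ of the same normalised
measure $q>0$ such that, for every unit vector $\theta$, one of them lies
in $\{\omega:\;\ip{\omega}{\theta}\geq\frac12\}$. Choose a unit vector
$\theta_n$ with $\|K_n\|\theta_n\in K_n$, so that the vectors
$\vartheta_n\theta_n$ are independent and uniform on the sphere. Call $J$
\emph{$i$-good} if
\begin{displaymath}
  \mu(\{n\in J:\;\vartheta_n\theta_n\in\Theta_i\})\geq q\mu(J)/2\,.
\end{displaymath}
The left-hand side has mean $q\mu(J)$ and does not exceed $\mu(J)$, so $J$
is $i$-good with probability at least $q/2$. Suppose that
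$J_i\subset I$ is $i$-good for $i=1,\dots,\ell$, and that a path satisfies
$\|u_n-z\|\leq\|z\|/4$ for some $z\neq0$ and all $n\in\bigcup J_i$. Then
its cost is at least
\begin{equation}
  \label{eq:caps}
  \frac q8\,\|z\|\min_i\mu(J_i)\,.
\end{equation}
Indeed, if $\Theta_i$ is the cap that corresponds to $z/\|z\|$, then
$s_{\vartheta_nK_n}(u_n)\geq\|K_n\|\|z\|/4$ for all $n\in J_i$ with
$\vartheta_n\theta_n\in\Theta_i$.

In the next two lemmas, the events depend only on $\vartheta_n$, $n\in I$.

\begin{lemma}
  \label{lem:large}
  There exist $D,p_1,\gamma_1>0$, depending only on $d$ and $M$, with the
  following property. If $\sum\|K_n\|=\infty$, then every index is the
  first element of an interval $I$ with $\mu(I)\leq D$ such that, on an
  event of probability at least $p_1$, every path over $I$ of size
  $a\geq4D$ has cost at least $\gamma_1/a$.
\end{lemma}
\begin{proof}
  Let $I$ be the union of consecutive intervals $I_1,\dots,I_\ell$, each
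  of mass between $4\ell M$ and $(4\ell+1)M$, and put
  $D=\ell(4\ell+1)M$. In each $I_i$, choose a parity that carries at least
  half of the mass and call it heavy. The heavy indices in $I_i$ contain
  disjoint sets $J_{i1},\dots,J_{i\ell}$, each of mass at least $M$. Let
  $J_i$ be the set of indices of the other parity in $I_i$. With
  probability at least $p_1=(q/2)^{\ell^2+\ell}$, every $J_{ik}$ is
  $k$-good and every $J_i$ is $i$-good.

  On this event, consider a path of size $a\geq4D$ and its point $z$ with
  $\|z\|=a$. All points of the same parity lie within distance $a/4$ of
  $z$. If this parity is heavy in some $I_i$, then \eqref{eq:caps} applied
  to $J_{i1},\dots,J_{i\ell}$ bounds the cost from below by $qaM/8$.
  Assume that it is not heavy in any $I_i$. If $\mu(J_i)\geq1/(4a)$ for
  all $i$, then \eqref{eq:caps} applied to $J_1,\dots,J_\ell$ gives the
  bound $q/32$. If $\mu(J_i)<1/(4a)$ for some $i$, then the points $u_n$
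  with heavy $n\in I_i$ lie within distance $1/(4a)$ of each other and
  have norms at least $1/a$. In this case \eqref{eq:caps} gives the bound
  $qM/(8a)$. Since $a\geq1$, we can take $\gamma_1=\min(qM/8,q/32)$.
\end{proof}

\begin{lemma}
  \label{lem:small}
  For each $b>0$ there exist $H,p_2,\gamma_2>0$, depending only on $d$,
  $M$ and $b$, with the following property. If $H\leq\mu(I)\leq H+M$,
  then, on an event of probability at least $p_2$, every path over the
  interval $I$ whose first two points have norms at most $b$ has cost at
  least $\gamma_2$.
\end{lemma}
\begin{proof}
  Take $k_0$ from Lemma~\ref{lem:cones} with $\alpha=1/(2b^2)$, and let
  $H=k_0M$. We may assume that $I$ begins with $1$, and consider only
  paths with $\|u_0\|,\|u_1\|\leq b$. Their size is at most $b'=b+H+M$.

  Suppose that $p_2$ and $\gamma_2$ do not exist. Then for each
  $\nu\geq1$ there is a finite sequence of terms, with norms at most $M$
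  and total mass in $[H,H+M]$, such that
  \begin{equation}
    \label{eq:bad}
    \begin{array}{c}
      \text{every event of probability at least $1/\nu$ contains an outcome}\\
      \text{that admits a path of cost less than $1/\nu$.}
    \end{array}
  \end{equation}

  We first show that a bounded number of terms carry almost all the mass.
  Put $h=1/(4b')$. Say that a sequence of terms is $\eta$-spread if some
  interval of mass at most $h$ contains $\ell$ disjoint sets of indices,
  all of the same parity and each of mass at least $\eta$. By
  \eqref{eq:caps}, all paths then have cost at least $q\eta/(8b')$ on an
  event of probability at least $(q/2)^\ell$. Thus, for each $\eta>0$, the
  $\nu$th sequence is not $\eta$-spread if $\nu$ is large.

  Cut the $\nu$th sequence into intervals, each being a single index or
  having mass at most $h$, so that any two adjacent intervals have total
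  mass greater than $h$. Their number is bounded uniformly in $\nu$. In
  each interval, select the $\ell$ terms of largest norm of each parity,
  or all terms of that parity if there are fewer. If the sequence is not
  $\eta$-spread, then the unselected terms have norms less than $\eta$.
  Moreover, those of one parity in one interval have mass less than
  $2\ell\eta$, since otherwise they could be grouped into $\ell$ sets of
  mass at least $\eta$. Hence the total unselected mass tends to zero as
  $\nu\to\infty$.

  Select also the index $1$ and, between any two consecutive selected
  indices of the same parity, one index of the other parity. The selected
  indices $1=n_1<\dots<n_N$ now alternate in parity. By passing to a
  subsequence and using the Blaschke selection theorem, we may assume that
  $N$ does not depend on $\nu$, and that the $j$th selected term converges
  to $A_j\in\sKo$. Since $\sum\|A_j\|\geq k_0M$, at least $k_0$ of the
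  sets $A_j$ differ from $\{0\}$. Let $C_j$ be the closed cone generated
  by $A_j$, and let $\sigma_j$ be the rotations from
  Lemma~\ref{lem:cones}.

  For each $\eps>0$, the event that
  $\|\vartheta_{n_j}-\sigma_j\|\leq\eps$ for all $j$ has a positive
  probability that does not depend on $\nu$. By \eqref{eq:bad}, along a
  further subsequence there exist rotations with
  $\vartheta_{n_j}\to\sigma_j$ and corresponding paths whose costs tend to
  zero. These paths are uniformly bounded, so we may assume that the
  points $u_0,u_{n_1},\dots,u_{n_N},u_{n_N+1}$ converge to some
  $w_0,\dots,w_{N+1}$. As the unselected mass tends to zero, $u_{n_j-1}$
  and $u_{n_j+1}$ converge to $w_{j-1}$ and $w_{j+1}$. Therefore,
  $w_{j-1}-w_{j+1}\in\sigma_jA_j$ and $s_{\sigma_jA_j}(w_j)=0$, so the
  points $w_j$ satisfy \eqref{eq:conepath}. However,
  $\ip{w_0}{w_1}\geq1>\alpha\|w_0\|\|w_1\|$, contrary to
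  Lemma~\ref{lem:cones}.
\end{proof}

\begin{theorem}
  \label{thr:random}
  Let $d\geq2$, let $K_n\in\sKo$ satisfy $\sup_n\|K_n\|<\infty$, and let
  $\vartheta_n$, $n\geq1$, be independent random rotations. If
  $\sum\|K_n\|=\infty$, then $[\vartheta_1K_1,\vartheta_2K_2,\dots]$
  converges almost surely. If $\sum\|K_n\|<\infty$, then it diverges for
  every choice of the rotations.
\end{theorem}
\begin{proof}
  The second statement follows from Theorem~\ref{thr:contact}. Assume that
  $\sum\|K_n\|=\infty$. Partition $\{2,3,\dots\}$ into consecutive blocks,
  each formed by an interval from Lemma~\ref{lem:large} followed by an
  interval from Lemma~\ref{lem:small} with $b=4D$. Every block has mass at
  most $D'=D+H+M$. Let $G_k$ be the intersection of the two events
  provided by these lemmas for the $k$th block. The events $G_k$ are
  independent and have probabilities at least $p_1p_2$. The series
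  $\sum(\mathbf{1}_{G_k}-\Prob(G_k))/k$ converges almost surely, since its
  terms are independent and centred and have summable variances. Hence
  \begin{equation}
    \label{eq:harmonic}
    \sum_k\mathbf{1}_{G_k}/k=\infty\qquad\text{almost surely.}
  \end{equation}

  Fix an outcome that satisfies \eqref{eq:harmonic}, and let $u_n$,
  $n\geq1$, be a sequence that is a path over every block. Its size on the
  $k$th block is at most $a_0+kD'$, where $a_0=\max(\|u_1\|,\|u_2\|)$.
  Assume that $G_k$ occurs. If the size on the first interval of the block
  is at least $4D$, then Lemma~\ref{lem:large} applies. Otherwise,
  Lemma~\ref{lem:small} applies to the second interval. So the cost over
  this block is at least $\min(\gamma_1/(a_0+kD'),\gamma_2)$, and the
  total cost is infinite by \eqref{eq:harmonic}.

  Thus, almost surely no infinite path has finite cost. The same holds
  simultaneously for the terms $rK_n$ with all integers $r\geq1$. If the
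  continued fraction diverged, then the sequence from
  Corollary~\ref{cor:witness}, multiplied by an integer
  $r\geq\delta^{-1/2}$, would be such a path for the terms $rK_n$.
\end{proof}

\begin{corollary}
  Let $d\geq2$, and let $X_n$, $n\geq1$, be independent random elements of
  $\sKo$ with rotation invariant distributions. If
  $\sup_n\|X_n\|<\infty$ almost surely, then the event that
  $[X_1,X_2,\dots]$ converges coincides almost surely with the event
  $\{\sum\|X_n\|=\infty\}$.
\end{corollary}
\begin{proof}
  Applying independent random rotations changes neither the distribution
  of the sequence nor the norms. It suffices to use
  Theorem~\ref{thr:random} conditionally on $(X_n)$.
\end{proof}

For example, the continued fraction built from independent isotropic
centred segments of any fixed positive length converges almost surely.
This may fail if the lengths grow.

\begin{example}
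  Let $\omega_n$ be independent uniform unit vectors in the plane. Almost
  surely, no two consecutive vectors are orthogonal. Starting from a unit
  vector $u_1\perp\omega_1$, we can thus define $u_n\perp\omega_n$
  recursively by $\ip{u_n}{u_{n+1}}=2$. Then $u_{n-1}-u_{n+1}$ is
  orthogonal to $u_n$, and so parallel to $\omega_n$. Choose constants
  $R_n\geq1$ with $\Prob\{\|u_{n-1}-u_{n+1}\|>R_n\}\leq2^{-n}$, and
  consider the terms $R_n[-\omega_n,\omega_n]$. By the Borel--Cantelli
  lemma and Lemma~\ref{lem:chains}(iv), almost surely $u_n\in U_n$ for all
  large $n$. On the other hand, $L_n\subset U_{n+1}^*$ by
  \eqref{eq:tails}, so that $u_n\notin L_n$. By Lemma~\ref{lem:tails}, the
  continued fraction diverges almost surely.
\end{example}

\section{Continued fractions of convex functions}
\label{sec:functions}

Let the terms $f_n\in\Cvx_0(\R^d)$ be finite and \emph{superlinear}, that
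is, $f_n(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. Equivalently, both $f_n$
and $f_n^*$ are finite. Since $z_n^\pm\leq f_n^*$, it follows from
\eqref{eq:tails} that the functions $z_n^\pm$ and
\begin{displaymath}
  \varphi_n=(z_n^+)^*=f_n+z_{n+1}^-\,,\qquad
  \psi_n=(z_n^-)^*=f_n+z_{n+1}^+
\end{displaymath}
are also finite and superlinear. The subdifferential of such a function is
upper semicontinuous and has non-empty compact convex values. It maps
bounded sets to bounded sets, and unbounded sets to unbounded sets, see
\cite[Secs.~23, 24]{Roc}. We also use the fact that an upper
semicontinuous map with non-empty compact connected values takes connected
sets to connected sets, see \cite{HU}.

The conjugate of a sum is the inf-convolution of the conjugates, so
\eqref{eq:tails} yields
\begin{equation}
  \label{eq:bellman}
  \varphi_j(x)=f_j(x)+\min_{x'}\big(f_{j+1}^*(x-x')+\varphi_{j+2}(x')\big)\,,
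\end{equation}
and the same recursion for $\psi_j$. The minimum in \eqref{eq:bellman} is
attained at $x'$ if and only if
\begin{displaymath}
  x\in T_j(x')=x'+\partial f_{j+1}(\partial\varphi_{j+2}(x'))\,.
\end{displaymath}
Call a chain \emph{optimal} if $u_j\in T_j(u_{j+2})$ at each step. Every
point is the first point of an infinite optimal chain. An optimal chain
starting at $p$, whether finite or not, satisfies
$E(u)\leq\varphi_p(u_p)$. In the other direction,
\begin{equation}
  \label{eq:free}
  \varphi_p(u_p)\leq E(u)\quad
  \text{for every infinite chain $u$ starting at $p$.}
\end{equation}
Indeed, $\varphi_p$ is the supremum over $k$ of the functions
$f_p+[f_{p+1},\dots,f_{p+2k}]$, and these are obtained from $f_{p+2k}$ by
$k$ steps of the recursion \eqref{eq:bellman}.

Denote by $Z_n=\{x:\;z_n^-(x)=z_n^+(x)\}$ the coincidence set. It is
closed and contains the origin. The approximants of $[f_1,f_2,\dots]$
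converge at $x$ if and only if $x\in Z_1$.

\begin{theorem}
  \label{thr:functions}
  Let $f_n\in\Cvx_0(\R^d)$, $n\geq1$, be finite and superlinear. If
  $\sum f_n$ is finite in a neighbourhood of the origin, then $Z_1$ is
  bounded. Otherwise, $Z_1$ meets the boundary of every bounded open
  neighbourhood of the origin.
\end{theorem}
\begin{proof}
  Call a compact set a barrier for $Z_n$ if it is disjoint from $Z_n$ and
  meets every unbounded connected set that contains the origin. For the
  second statement, it suffices to show that $\sum f_n$ is finite near the
  origin if $Z_1$ has a barrier.

  If $S$ is a barrier for $Z_n$, then the compact set
  $S'=\partial z_n^+(S)$ is a barrier for $Z_{n+1}$. Indeed, for $x\in S$
  and $y\in\partial z_n^+(x)$,
  \begin{displaymath}
    \psi_n(y)\geq\ip{x}{y}-z_n^-(x)>\ip{x}{y}-z_n^+(x)=\varphi_n(y)\,,
  \end{displaymath}
  so that $y\notin Z_{n+1}$. If $\Gamma$ is unbounded, connected and
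  contains the origin, then $\partial\varphi_n(\Gamma)$ has the same
  properties. Hence it meets $S$, which means that $\Gamma$ meets $S'$.

  For $p=1,2$, we thus have a barrier $S_p$ for $Z_{p+1}$. Recall that
  $z_{p+1}^+=\varphi_{p+1}^*$. By compactness, there exist $\delta>0$ and
  finite sets $Y_p$ such that
  \begin{equation}
    \label{eq:net}
    \max_{y\in Y_p}\big(\ip{x}{y}-\varphi_{p+1}(y)\big)
    \geq z_{p+1}^-(x)+\delta\,,\qquad x\in S_p\,.
  \end{equation}
  For $p=1,2$ and each $y\in Y_p$, choose an infinite optimal chain
  starting at $p+1$ with the first point $y$. Let $\sV$ be the family of
  these chains.

  Fix $n$ and a unit vector $\theta$, and let $p\in\{1,2\}$ have the
  parity of $n$. Put $\Gamma_n=\{r\theta:\;r\geq0\}$ and
  $\Gamma_j=T_j(\Gamma_{j+2})$ for $j=n-2,\dots,p$. The map $T_j$ is upper
  semicontinuous with non-empty compact connected values, and
  $0\in T_j(0)$. Moreover, $\varphi_j(x)\geq\varphi_{j+2}(x')$ if
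  $x\in T_j(x')$. Therefore, all $\Gamma_j$ are connected, unbounded and
  contain the origin. Since $\Gamma_p$ meets $S_p$, there is an optimal
  chain $(u_p,\dots,u_n)$ with $u_p\in S_p$ and $u_n\in\Gamma_n$. Both
  $\|u_p\|$ and $E(u)\leq\varphi_p(u_p)$ are bounded uniformly in $n$ and
  $\theta$. Take $v\in\sV$ whose first point $y$ attains the maximum in
  \eqref{eq:net} for $x=u_p$. By \eqref{eq:green},
  \begin{align*}
    \ip{u_n}{v_{n+1}}&\geq\ip{u_p}{y}-\big(E(u)-f_p(u_p)\big)-E(v)\\
    &\geq\ip{u_p}{y}-z_{p+1}^-(u_p)-\varphi_{p+1}(y)\geq\delta\,.
  \end{align*}
  Theorem~\ref{thr:key} shows that $\sum f_n$ is finite near the origin.

  Now assume that $\sum f_n$ is finite near the origin. Bounding each
  $f_n$ on a small simplex by the sum of its values at the vertices, we
  find $\eps>0$ such that the numbers $b_n=\sup_{\eps B}f_n$ are summable.
  If $x\in Z_n$ and $y\in\partial z_n^-(x)$, then also
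  $y\in\partial z_n^+(x)$, so that $\varphi_n(y)=\psi_n(y)$. Thus
  $Z_n\subset\partial\varphi_n(Z_{n+1})$, and it suffices to show that
  $Z_{n+1}$ is bounded for one value of $n$.

  Choose $n$ with $\sum_{j\geq n}b_j\leq\eta=\eps^2/8$. Applying
  \eqref{eq:free} to constant chains gives $\varphi_j\leq\eta$ on $\eps B$
  for all $j\geq n$. Consequently,
  \begin{equation}
    \label{eq:cone}
    \psi_j(x)\geq z_{j+1}^+(x)=\varphi_{j+1}^*(x)\geq\eps\|x\|-\eta\,,
    \qquad j\geq n\,.
  \end{equation}
  Let $u_n\in Z_{n+1}$, that is, $\varphi_n(u_n)=\psi_n(u_n)$. Extend $u_n$
  to an infinite chain by choosing minimisers in the recursion for
  $\psi_j$. Since $\varphi_j\leq\psi_j$, induction using
  \eqref{eq:bellman} shows that this chain is optimal and that
  $\varphi_j(u_j)=\psi_j(u_j)$ along it. Its energy is finite, so
  \eqref{eq:free} applied to its tails yields $\psi_j(u_j)\to0$. By
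  \eqref{eq:cone}, $\|u_j\|\leq\eps/4$ for all large $j$.

  If $\|u_{j+2}\|\leq\eps/2$, then all subgradients of $\varphi_{j+2}$ at
  $u_{j+2}$ have norm at most $2\eta/\eps=\eps/4$. As
  $u_j\in T_j(u_{j+2})$, it follows that
  $\|u_j-u_{j+2}\|\leq2b_{j+1}/\eps$. The sum of these bounds is at most
  $\eps/4$, so backward induction gives $\|u_n\|\leq\eps/2$. Hence
  $Z_{n+1}$ is bounded.
\end{proof}

\begin{example}
  Let $f_n(x)=\frac12\ip{A_nx}{x}$ with positive definite matrices $A_n$.
  Then $z_1^\pm$ are the quadratic forms associated with the odd and even
  limits of the matrix continued fraction $[A_1,A_2,\dots]$, and $Z_1$ is
  the kernel of their difference. By Theorem~\ref{thr:functions}, this
  difference is non-singular if and only if $\sum\|A_n\|<\infty$. This is
  the continued fraction form of Dyukarev's criterion \cite{Dyu}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy and J.~A. Tropp.
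  Living on the edge: phase transitions in convex programs with random
  data. \emph{Inf. Inference}, 3:224--294, 2014.

\bibitem{AM09} S.~Artstein-Avidan and V.~Milman. The concept of duality in
  convex analysis, and the characterization of the Legendre transform.
  \emph{Ann. of Math.}, 169:661--674, 2009.

\bibitem{Ber} E.~Bernadac. Random continued fractions and inverse Gaussian
  distribution on a symmetric cone. \emph{J. Theoret. Probab.},
  8:221--259, 1995.

\bibitem{BS08} K.~J. B\"or\"oczky and R.~Schneider. A characterization of
  the duality mapping for convex bodies. \emph{Geom. Funct. Anal.},
  18:657--667, 2008.

\bibitem{Dyu} Yu.~M. Dyukarev. Indeterminacy criteria for the Stieltjes
  matrix moment problem. \emph{Math. Notes}, 75:66--82, 2004.

\bibitem{HU} J.-B. Hiriart-Urruty. Images of connected sets by
  semicontinuous multifunctions. \emph{J. Math. Anal. Appl.},
  111:407--422, 1985.

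\bibitem{JT} W.~B. Jones and W.~J. Thron. \emph{Continued Fractions:
    Analytic Theory and Applications}. Addison-Wesley, Reading, 1980.

\bibitem{MiR} V.~Milman and L.~Rotem. ``Irrational'' constructions in
  convex geometry. \emph{St. Petersburg Math. J.}, 29:165--175, 2018.

\bibitem{Mol} I.~Molchanov. Continued fractions built from convex sets and
  convex functions. \emph{Commun. Contemp. Math.}, 17:1550003, 2015.
  arXiv:1405.2779.

\bibitem{MR} I.~Molchanov and M.~Reitzner. Polar--Minkowski continued
  fractions. arXiv:2612.09650, 2026.

\bibitem{Pet} V.~V. Petrov. \emph{Sums of Independent Random Variables}.
  Springer, Berlin, 1975.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton
  University Press, Princeton, 1970.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets. Deterministic and
  stochastic optimization problems of Bolza type in discrete time.
  \emph{Stochastics}, 10:273--312, 1983.

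\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski
    Theory}. 2nd edition, Cambridge University Press, Cambridge, 2014.

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral
    Geometry}. Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
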